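\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\CP}{\mathbb{CP}^{N-1}}

\begin{document}

\title{\bf\Large Large-$N$ $\CP$ sigma model on a twisted Euclidean torus: homogeneity of the vacuum and mass gap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the vacuum of the $2D$ $\CP$ sigma model at large $N$ on a rectangular torus $(L,\beta)$, with arbitrary commuting flavor twists around the two cycles. The gauge field may depend on both coordinates and carry any topological charge. The Lagrange multiplier $\lambda$ may be inhomogeneous and complex. We prove that every vacuum is homogeneous. The main tool is an inequality which bounds the effective action from below by the effective potential evaluated on the local Wilson lines. A maximum principle then shows that $\lambda\ge\Lambda^2$ in every vacuum, so that no twist produces a Higgs phase. We also prove that the action in the sector of charge $Q$ exceeds that of the vacuum by at least $N\delta|Q|$, where $\delta>0$ depends only on $\Lambda L$ and $\Lambda\beta$. For periodic and $\mathbb Z_N$-twisted boundary conditions the vacuum is unique up to symmetry. For other twists, transitions between homogeneous massive vacua can occur.
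\end{abstract}

\tableofcontents

\section{Introduction}

Since its large-$N$ solution \cite{DDL,Witten}, the two dimensional $\CP$ model has been a standard laboratory for mass generation, confinement and $\theta$ dependence. Its compactified versions, especially those with flavor twists, are used to connect strong coupling with semiclassics \cite{DU,Sul}.

The vacuum of the compactified model has been the subject of a debate. A Higgs phase on a small circle was proposed in Ref.~\cite{MSY}. Inhomogeneous solutions were proposed in Refs.~\cite{NY1,NY2}, the second of which treats twists, and an instability of the homogeneous vacuum was suggested in Ref.~\cite{GPV}. Bolognesi, Gudnason, Konishi and Ohashi \cite{BGKO} showed that, for periodic and $\mathbb Z_N$-twisted conditions, the homogeneous gap equation has a unique solution, with $\lambda\ge\Lambda^2$. In the periodic case they also used concavity to exclude other real, static solutions $\lambda(x)$ with positive spectrum. They assumed that the gauge field vanishes at the saddle point and that complex saddles do not contribute.

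Later work has kept similar restrictions. Refs.~\cite{FFNTY,Flachi} use a derivative expansion at zero gauge field, and Ref.~\cite{Flachi} notes that this choice may be inconsistent for other boundary conditions. Ref.~\cite{SYY} neglects the nonconstant modes on a large torus. The recent rigorous results on mass generation in $O(N)$ models \cite{DS,OAI,DHY} concern theories with no gauge field and no twist.

For periodic conditions, the diamagnetic inequality \cite{SimonDia,BFS} shows that a gauge field cannot lower the action. The $\mathbb Z_N$ twist reduces to this case on an $N$-fold cover. A general twist is different. The flavors then prefer different holonomies, the system is frustrated, and the diamagnetic inequality does not say whether a modulated gauge field can relieve the frustration. Moreover, the homogeneous gap equation can have solutions with $\lambda<0$.

We establish the following for every $L$, $\beta$ and twist.
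\begin{enumerate}
\item[(I)] Among all gauge fields, in all topological sectors, the large-$N$ action is minimized only by flat connections with constant real $\lambda$. There is an explicit integration contour on which the modulus of the integrand is maximal exactly at these vacua.
\item[(II)] Every vacuum satisfies $\Lambda^2\le\lambda\le\lambda_{\rm per}$, where $\lambda_{\rm per}$ is the periodic value found in Ref.~\cite{BGKO}. The ratio $\lambda/\Lambda^2$ does not increase when the torus is enlarged at fixed shape and twist.
\item[(III)] The action of any gauge field of charge $Q$ exceeds the vacuum action by at least $N\delta|Q|$, with $\delta=\delta(\Lambda L,\Lambda\beta)>0$.
\end{enumerate}
As in Ref.~\cite{BGKO}, these are statements about the effective action which governs the leading order of the $1/N$ expansion at fixed $(L,\beta)$. All fields are taken to be smooth.

The Euclidean action is
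\begin{equation}
S_E=\int d^2x\,\Big[\sum_{j=1}^N|(\partial_\mu+iA_\mu)n_j|^2+\lambda\Big(\sum_{j=1}^N|n_j|^2-r\Big)\Big]+i\theta Q ,
\qquad Q=\frac1{2\pi}\int d^2x\,B ,
\end{equation}
where $B=\partial_1A_2-\partial_2A_1$. The periods of $x_1,x_2$ are $L_1=L$, $L_2=\beta$, and $V=L\beta$. In addition to the $U(1)$ transition functions, we impose the twists
\begin{equation}
n_j(x+L_\mu\hat e_\mu)=e^{i\xi_{j\mu}}\,n_j(x),\qquad \mu=1,2 ,
\label{twist}
\end{equation}
with $2N$ arbitrary angles $\xi_{j\mu}$. Any commuting pair of unitary flavor matrices can be brought to this form. We set $\theta=0$ until Section~\ref{sec:theta}.

Section~\ref{sec:model} introduces the effective action and the homogeneous gap equation. Statements (I), (II) and (III) are derived in Sections~\ref{sec:hom}, \ref{sec:mass} and \ref{sec:theta}, respectively, and Section~\ref{sec:concl} concludes. The proofs of three inequalities are given in Appendices~\ref{app:A} and \ref{app:B}.

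\section{$2D$ $\CP$ sigma model on a twisted torus}\label{sec:model}

\subsection{Effective action and the contour for $\lambda$}\label{sec:action}

The twists can be traded for constant backgrounds $k_j=(\xi_{j1}/L_1,\xi_{j2}/L_2)$. The kinetic operator of the $j$-th flavor is then
\begin{equation}
H_j=-(\partial+iA+ik_j)^2+\lambda(x).
\end{equation}
A real function $\lambda$ is called \emph{admissible} for $A$ if all the $H_j$ are strictly positive. We integrate over all modes of all $N$ fields, including the lowest ones, whose importance was stressed in Ref.~\cite{BGKO}. After renormalization the result is
\begin{equation}
S[A,\lambda]=\frac{NV\Lambda^2}{4\pi}-\sum_{j}\int_0^\infty\frac{dt}{t}
\Big\{\Tr e^{-tH_j}-\frac{e^{-t\Lambda^2}}{4\pi t}\int d^2x\,\big[1-t(\lambda-\Lambda^2)\big]\Big\}.
\label{S}
\end{equation}
The subtraction is independent of $A$ and affine in $\lambda$, so it only renormalizes $r$ and the vacuum energy. The integral converges at $t=0$ by the heat kernel expansion \cite{Vass},
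\begin{equation}
\Tr e^{-tH_j}=\frac1{4\pi t}\int d^2x\,\Big[1-t\lambda+t^2\Big(\frac{\lambda^2}{2}-\frac{B^2}{6}\Big)\Big]+O(t^2).
\label{heat}
\end{equation}

Let $\eta(x)$ be real and not identically zero. The operators $\mathcal K_j=H_j^{-1/2}\eta H_j^{-1/2}$ are self-adjoint, Hilbert--Schmidt and nonzero. Differentiating Eq.~\eqref{S} twice gives
\[
\frac{d^2}{dz^2}S[A,\lambda+z\eta]=-\sum_j\Tr\big[\eta(H_j+z\eta)^{-1}\big]^2=-\sum_j\Tr\frac{\mathcal K_j^2}{(1+z\mathcal K_j)^2}.
\]
Hence, with a real coefficient $s_\eta$,
\begin{equation}
S[A,\lambda+z\eta]=S[A,\lambda]+z\,s_\eta+\sum_j\Tr\big[\ln(1+z\mathcal K_j)-z\mathcal K_j\big].
\end{equation}
Thus $S$ is strictly concave on admissible real $\lambda$. This is the concavity of Ref.~\cite{BGKO}, here for fields depending on both coordinates. The same formula continues $S$ to $z=i$, where
\begin{align}
{\rm Re}\,S[A,\lambda+i\eta]&=S[A,\lambda]+\frac12\sum_j\Tr\ln(1+\mathcal K_j^2)>S[A,\lambda],\label{imag}\\
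{\rm Im}\,\frac{d}{dz}S[A,\lambda+z\eta]\Big|_{z=i}&=-\sum_j\Tr\frac{\mathcal K_j^2}{1+\mathcal K_j^2}<0 .
\end{align}
It follows that, for each $A$, the gap equation $\delta S/\delta\lambda=0$ has at most one solution with admissible real part. Such a solution is real, and it maximizes $S[A,\cdot\,]$ over admissible real functions.

The Lagrange multiplier is integrated along $\lambda+i\eta$. By holomorphy the admissible real part may be chosen freely, and separately for each $A$. By Eq.~\eqref{imag}, the largest value of $|e^{-S}|$ on this contour is $e^{-S[A,\lambda]}$, and the steepest descent choice makes it as small as possible. The large-$N$ action of a gauge field is therefore
\begin{equation}
S_*[A]=\sup_{\lambda\ {\rm admissible}}S[A,\lambda].
\end{equation}
A \emph{vacuum} is a global minimizer of $S_*$, together with the corresponding $\lambda$.

\subsection{Gap equation for constant fields}

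Let $\Gamma=L_1\mathbb Z\times L_2\mathbb Z$, and let $\Gamma^*$ be the lattice of momenta. A constant gauge field $a$ is a point of the dual torus $\widehat T=\mathbb R^2/\Gamma^*$. Its heat kernel at coincident points is
\begin{equation}
h(t,a)=\frac1V\sum_{p\in\Gamma^*}e^{-t|p+a|^2}=\frac1{4\pi t}\sum_{w\in\Gamma}e^{-|w|^2/4t+iw\cdot a}.
\label{h}
\end{equation}
For constant fields write $S[a,\lambda]=NVf(a,\lambda)$. The potential $f$ is smooth in the domain $\lambda>-\min_{j,p}|p+a+k_j|^2$, and $f_{\lambda\lambda}<0$. For $\lambda>0$, Eqs.~\eqref{S} and \eqref{h} give
\begin{equation}
f=-\frac{\lambda}{4\pi}\ln\frac{\lambda}{e\Lambda^2}-\frac1\pi\sum_{w\ne0}c_w(a)\frac{\sqrt\lambda}{|w|}K_1(\sqrt\lambda\,|w|),
\qquad c_w(a)=\frac1N\sum_j\cos\big(w\cdot(a+k_j)\big),
\label{f}
\end{equation}
and the gap equation $f_\lambda=0$ reads
\begin{equation}
\ln\frac{\lambda}{\Lambda^2}=2\sum_{w\neq0}c_w(a)\,K_0(\sqrt\lambda\,|w|).
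\label{gap}
\end{equation}
When all $c_w=1$ these are the formulas of Ref.~\cite{BGKO}. We call the solution in that case $\lambda_{\rm per}$.

At the lower end of its domain $f_\lambda\to+\infty$, because of the lowest mode, while $f_\lambda\to-\infty$ for $\lambda\to\infty$. So $f_\lambda$ has exactly one zero $\lambda_*(a)$, which is a smooth function on $\widehat T$. Define
\begin{equation}
u(a)=f(a,\lambda_*(a)),\qquad u_{\min}=\min_{\widehat T}u .
\end{equation}
By translation invariance, $\lambda_*(a)$ solves the gap equation at every point. Concavity then gives $S_*[a]=NVu(a)$.

Since $c_w\le1$, we have $f_\lambda(a,\lambda_{\rm per})\le0$. Therefore
\begin{equation}
-\frac{\pi^2}{L^2}-\frac{\pi^2}{\beta^2}<\lambda_*(a)\le\lambda_{\rm per},
\qquad\text{so that}\qquad |\lambda_*|\le M ,
\label{M}
\end{equation}
with $M$ independent of $N$ and of the twists. The coefficients $c_w$ have no definite sign, and we will meet examples with $\lambda_*(a)<0$.

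\section{Homogeneity and stability of the vacuum}\label{sec:hom}

\subsection{Bounding the heat kernel by local Wilson lines}

Through each point $x$ there pass one closed line in the direction $1$ and one in the direction $2$. Write their Wilson lines as $e^{iL_1a_1(x_2)}$ and $e^{iL_2a_2(x_1)}$. This defines a smooth, gauge invariant map
\begin{equation}
x\longmapsto a(x)=\big(a_1(x_2),\,a_2(x_1)\big)\in\widehat T .
\end{equation}
Our basic tool is the following inequality. \emph{For every $U(1)$ connection $A$, of any charge $Q$, every real $\lambda(x)$ and every $t>0$,}
\begin{equation}
\boxed{\ \Tr e^{-t[-(\partial+iA)^2+\lambda]}\ \le\ \int d^2x\;h\big(t,a(x)\big)\,e^{-t\lambda(x)}\ }
\label{key}
\end{equation}
It is proved in Appendix~\ref{app:A}. Equality holds for constant fields.

Replacing $h(t,a(x))$ by its maximum $h(t,0)$ gives the familiar combination of the diamagnetic and Golden--Thompson inequalities. That bound forgets the holonomy. The bound \eqref{key} retains it, and under $A\to A+k_j$ one simply has $a(x)\to a(x)+k_j$. It can therefore be applied to all flavors with one and the same map $a(x)$.

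\subsection{Absence of inhomogeneous vacua}

Given $A$, choose the real part of the contour to be
\begin{equation}
\lambda_A(x)=\lambda_*\big(a(x)\big).
\end{equation}
With this choice, and with $A\to A+k_j$, the right-hand side of Eq.~\eqref{key} decays exponentially as $t\to\infty$. Hence $H_j>0$, and $\lambda_A$ is admissible. Define
\begin{equation}
D_j(t)=\int d^2x\;h\big(t,a(x)+k_j\big)\,e^{-t\lambda_A(x)}-\Tr e^{-tH_j}\ \ge\ 0 .
\end{equation}
The subtraction in Eq.~\eqref{S} is local, so it cancels in the difference between $S[A,\lambda_A]$ and $N\int d^2x\,f(a(x),\lambda_A(x))$. We obtain the identity
\begin{equation}
S[A,\lambda_A]=N\int d^2x\;u\big(a(x)\big)+\sum_j\int_0^\infty\frac{dt}{t}\,D_j(t).
\label{identity}
\end{equation}
By Eqs.~\eqref{heat} and \eqref{h},
\[
D_j(t)=\frac{t}{24\pi}\int d^2x\,B^2+O(t^2).
\]
The last term of Eq.~\eqref{identity} is thus strictly positive unless $B\equiv0$. If $B\equiv0$, then $A$ is gauge equivalent to a constant.

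Combining this with Eq.~\eqref{imag}, we find that \emph{for all $A$ and all real $\eta$}
\begin{equation}
\boxed{\ {\rm Re}\,S[A,\lambda_A+i\eta]\ \ge\ N\int d^2x\;u\big(a(x)\big)\ \ge\ NVu_{\min}\ }
\label{main}
\end{equation}
\emph{The two ends are equal if and only if $\eta=0$ and $A$ is gauge equivalent to a constant which minimizes $u$.}

Since $S_*[A]\ge S[A,\lambda_A]$ and $S_*[a]=NVu(a)$, the vacua are exactly the pairs $(a,\lambda_*(a))$ with $u(a)=u_{\min}$. They solve the equation of motion for $A$ as well, because the current is constant and proportional to $\nabla u=0$. On the contour $(A,\lambda_A+i\eta)$ the modulus of the integrand is strictly smaller at every other point, so no assumption about complex saddles is needed. This proves (I).

It is important that $\lambda_A$ follows the local holonomy. A constant $\lambda$ would only give the bound $\max_\lambda\min_af$, which may be smaller than $u_{\min}=\min_a\max_\lambda f$ when two minima compete.

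\subsection{Periodic and $\mathbb Z_N$-twisted conditions}

Suppose that the $k_j$ run, with equal multiplicities, over a finite subgroup $G\subset\widehat T$. Then $c_w(a)=\cos(w\cdot a)$ if $e^{iw\cdot k}=1$ for all $k\in G$, and $c_w=0$ otherwise. By Eq.~\eqref{gap}, $\lambda_*(0)>0$, and Eq.~\eqref{f} gives
\begin{equation}
u(a)\ge f(a,\lambda_*(0))\ge f(0,\lambda_*(0))=u(0).
\end{equation}
The second inequality is strict unless $e^{iw\cdot a}=1$ for all these $w$, that is, unless $a\in G$. For $a\in G$, a permutation of the flavors gives $u(a)=u(0)$.

The periodic model therefore has exactly one vacuum, the one found in Ref.~\cite{BGKO}. The $\mathbb Z_N$-twisted model has exactly $N$, at $a_1=2\pi l/(NL)$, $a_2=0$, and they are related by the cyclic flavor symmetry.

\section{A Higgs phase at small size?}\label{sec:mass}

For a general twist, the right-hand side of Eq.~\eqref{gap} need not be positive, so the argument of Ref.~\cite{BGKO} for $\lambda\ge\Lambda^2$ does not apply. One might expect a Higgs phase, as happens with twisted masses \cite{GSY}. We show that it does not occur.

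\subsection{A differential equation for the effective potential}

Keep $L$, $\beta$ and the twists fixed, and vary $\tau=\ln\Lambda^2$. From Eq.~\eqref{S}, throughout the domain of $f$,
\begin{equation}
\partial_\tau f=\frac{\lambda}{4\pi}.
\label{ftau}
\end{equation}
Let $\nabla$ and $\Delta$ act on $a$. The function $y=\sqrt\lambda\,K_1(\sqrt\lambda\,|w|)$ obeys $4\lambda y''=|w|^2y$, while $\Delta c_w=-|w|^2c_w$. Equation~\eqref{f} then implies, for any twist,
\begin{equation}
4\lambda f_{\lambda\lambda}+\Delta f=-\frac1\pi\qquad(\lambda>0).
\label{linear}
\end{equation}

Set $U(a,\tau)=4\pi u$ and $q=-f_{\lambda\lambda}>0$. Differentiating the condition $f_\lambda=0$ gives $\partial_\tau\lambda_*=1/(4\pi q)$ and $\nabla f_\lambda=q\nabla\lambda_*$. Hence
\begin{equation}
U_\tau=\lambda_*,\qquad U_{\tau\tau}=\frac1{4\pi q},\qquad
\Delta U=4\pi\big(\Delta f+q|\nabla\lambda_*|^2\big).
\end{equation}
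Inserting Eq.~\eqref{linear} and eliminating $q$, we find that wherever $U_\tau>0$
\begin{equation}
U_{\tau\tau}\,\Delta U-|\nabla U_\tau|^2=4\,(U_\tau-U_{\tau\tau}).
\label{pde}
\end{equation}

\subsection{Lower bound on the mass}

Take $\tau_0<\tau_1$. Let $(a^{(0)},\lambda_0)$ and $(a^{(1)},\lambda_1)$ be any vacua at these two values, with $\lambda_1>0$. We claim that
\begin{equation}
\lambda_0\,e^{-\tau_0}\ge\lambda_1\,e^{-\tau_1}.
\label{mono}
\end{equation}

Suppose not, and choose $\kappa>0$ with $\lambda_0e^{-\tau_0}<\kappa<\lambda_1e^{-\tau_1}$. For small $\epsilon>0$, the function $b(\tau)=\kappa e^\tau-\epsilon\tau$ satisfies
\[
b'(\tau_0)>\lambda_0,\qquad b'(\tau_1)<\lambda_1,\qquad b''>b'>0\quad\text{on }[\tau_0,\tau_1].
\]
Minimize $\Psi=U-b$ over the compact set $\widehat T\times[\tau_0,\tau_1]$. On the face $\tau=\tau_0$ the smallest value is taken at $a^{(0)}$, where $\Psi_\tau<0$. On the face $\tau=\tau_1$ it is taken at $a^{(1)}$, where $\Psi_\tau>0$. The global minimum therefore lies in the interior.

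At that point $U_\tau=b'>0$, so Eq.~\eqref{pde} applies. The Hessian of $\Psi$ is nonnegative there, which gives
\[
U_{\tau\tau}\ge b'',\qquad \Delta U\ge0,\qquad (U_{\tau\tau}-b'')\,\Delta U\ge|\nabla U_\tau|^2 .
\]
The last inequality is the sum of the two principal minors in $(a_\mu,\tau)$. The left-hand side of Eq.~\eqref{pde} is thus at least $b''\Delta U\ge0$. It follows that $b'=U_\tau\ge U_{\tau\tau}\ge b''$, a contradiction. This proves Eq.~\eqref{mono}.

The right-hand side of Eq.~\eqref{gap} tends to zero as $\lambda\to\infty$, uniformly in $a$. For any $0<\epsilon<1$ and all large $\Lambda$, the derivative $f_\lambda$ therefore changes sign between $(1-\epsilon)\Lambda^2$ and $(1+\epsilon)\Lambda^2$. So $\lambda_*/\Lambda^2\to1$ uniformly. Sending $\tau_1\to\infty$ in Eq.~\eqref{mono} and recalling Eq.~\eqref{M}, we conclude that \emph{every vacuum satisfies}
\begin{equation}
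\boxed{\ \Lambda^2\le\lambda\le\lambda_{\rm per}\ }
\label{bounds}
\end{equation}
By dimensional analysis, increasing $\Lambda$ is the same as enlarging the torus at fixed shape and twist angles. Equation~\eqref{mono} thus completes the proof of (II). Both bounds are optimal: the lower one is approached at large volume, and the upper one is attained without twist.

In the vacuum, each mode of each flavor contributes at most $1/(V\Lambda^2)$ to $\langle\sum_j|n_j|^2\rangle$. This is independent of $N$, whereas a Higgs condensate would be of order $N$.

\subsection{A transition between homogeneous vacua}

The uniqueness found for periodic conditions does not extend to all twists. Take $L=\beta$ and $N$ even. Let $\xi_{j2}=0$, and let $\xi_{j1}=\alpha$ for half of the flavors and $-\alpha$ for the others, with $0<\alpha<\pi/2$. The potential $u$ is even under $a_1\to-a_1$.

For $\Lambda L\to\infty$, Eqs.~\eqref{f} and \eqref{gap} give
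\begin{equation}
u=\frac{\Lambda^2}{4\pi}-\frac{2\Lambda}{\pi L}K_1(\Lambda L)\,\big[\cos\alpha\,\cos La_1+\cos La_2+o(1)\big].
\end{equation}
The remainder comes from longer vectors $w$ and from the shift $\lambda_*-\Lambda^2$. It is exponentially small, together with its first two derivatives in the angles $La_\mu$. For large $\Lambda L$ the vacuum is therefore unique, and invariant under the reflection.

Now consider the invariant holonomies, $a_1=0$ and $a_1=\pi/L$. For these, $|p+a+k_j|\ge\alpha/L$, so $\lambda=0$ lies in the domain of $f$. By Eq.~\eqref{ftau}, $f_\lambda(a,0)$ equals $\tau/4\pi$ plus a bounded function of $a_2$ which does not depend on $\tau$. For small $\Lambda L$ it is negative, and hence $\lambda_*(a)<0$. By Eq.~\eqref{bounds}, none of these points is a vacuum.

The reflection is thus unbroken on a large torus and broken on a small one. There is a large-$N$ phase transition, and the vacua on both sides of it are homogeneous and massive.

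\section{Topological sectors and $\theta$ dependence}\label{sec:theta}

Equation~\eqref{main} is strict for each field with $Q\ne0$. By itself this does not separate the sectors, since the excess action might tend to zero along a sequence of shrinking lumps. We now exclude this.

Let $\Phi(x;y)$ be the flux through the oriented rectangle with corner $x$ and sides $y_1,y_2$. For $\ell=0,1,\dots$ define
\begin{equation}
\varphi(y)^2=\int d^2x\,\big|1-e^{i\Phi(x;y)}\big|^2,\qquad
y^{(\ell)}=2^{-\ell}(L,\beta),\qquad
E_\ell=\frac{4^\ell}{V}\,\varphi(y^{(\ell)})^2 .
\end{equation}
Thus $E_\ell$ is the sum of $|1-e^{i\Phi}|^2$ over the plaquettes of a $2^\ell\times2^\ell$ grid, averaged over translations of the grid. Put $t_\ell=|y^{(\ell)}|^2$.

Appendix~\ref{app:B} proves two estimates. First, for every $m\ge0$,
\begin{equation}
|Q|\le4^m\sum_{\ell\ge m}E_\ell .
\label{degree}
\end{equation}
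Second, whenever $4t_mM\le1$,
\begin{equation}
\int_0^\infty\frac{dt}{t}\,D_j(t)\ge c\sum_{\ell\ge m}E_\ell-\epsilon_m,
\qquad c=\frac{15\,V^2}{1024\,\pi^2e^2\,(L^2+\beta^2)^2}.
\label{remainder}
\end{equation}
Here
\begin{equation}
\epsilon_m=2e\int_0^{4t_m}\frac{dt}{t}\,R(t),\qquad R(t)=\frac{V}{4\pi t}\sum_{w\ne0}e^{-|w|^2/4t}.
\end{equation}

The error $\epsilon_m$ decays like $\exp(-{\rm const}\cdot4^m)$. We may therefore fix $m$, depending only on $\Lambda L$ and $\Lambda\beta$, such that
\[
4t_mM\le1,\qquad \epsilon_m\le\delta\equiv\tfrac12\,c\,4^{-m}.
\]
For $Q\neq0$, the right-hand side of Eq.~\eqref{remainder} is then at least $2\delta|Q|-\delta\ge\delta|Q|$. Equations~\eqref{identity} and \eqref{imag} give, \emph{for all $A$ and all real $\eta$,}
\begin{equation}
\boxed{\ {\rm Re}\,S[A,\lambda_A+i\eta]\ \ge\ NVu_{\min}+N\delta\,|Q|\ }
\end{equation}
In particular $S_*[A]\ge NVu_{\min}+N\delta|Q|$, which is (III).

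The $\theta$ term is a constant phase in each sector. At fixed $(L,\beta)$, it therefore enters only through sectors whose integrand is suppressed by $e^{-N\delta|Q|}$ relative to the vacuum. Exponential suppression in this order of limits was obtained in Refs.~\cite{AA,BGKO} from an approximate formula for the sum over fluxes. The bound above holds for all field configurations, sizes and twists. Our $\delta$ is not sharp and tends to zero at large volume, so there is no conflict with the $\theta^2/N$ dependence on the plane.

The same estimates control near-minimizers. The triangle inequality \eqref{triangle} gives $E_\ell\le4E_{\ell+1}$. If $S_*[A]-NVu_{\min}\le N\sigma$, then $cE_\ell\le4^{m-\ell}(\sigma+\epsilon_m)$ for all sufficiently large $m$. Since $4^m\epsilon_m\to0$, every $E_\ell$ tends to zero along any minimizing sequence.

\section{Concluding remarks}\label{sec:concl}

On a rectangular torus, the search for the large-$N$ vacuum reduces exactly to minimizing the function $u$ of two angles. This holds for every commuting twist. Every minimum has $\lambda\ge\Lambda^2$, and the nontrivial topological sectors are separated from the vacuum by an action of order $N$. The homogeneity and the mass gap found in Ref.~\cite{BGKO} thus hold without the restrictions made there on the fields and on the twist. The absence of phase transitions, by contrast, depends on the twist.

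We have not classified saddle points of higher action, and we have not constructed the continuum path integral at finite $N$. Our proof of Eq.~\eqref{key} uses the orthogonality of the two cycles, so skew tori are not covered. Neither are twists with 't~Hooft flux, real chemical potentials, or intervals with boundaries.

\appendix

\section{Proof of Eq.~\eqref{key}}\label{app:A}

We use two standard facts about Hermitian matrices. Lieb's concavity theorem \cite{Lieb} states that, for fixed $Y$, the map $X\mapsto\Tr\exp(Y+\ln X)$ is concave on positive definite matrices. The Golden--Thompson inequality \cite{SimonTI} states that $\Tr e^{Y+Z}\le\Tr e^Ye^Z$. The averaging step below is familiar from proofs of entropy inequalities \cite{Lindblad}, and related trace inequalities underlie entropic uncertainty relations \cite{FL}.

\subsection{The inequality on a grid}

Take an $n\times n$ grid with spacings $\varepsilon_\mu=L_\mu/n$. Let $T_\mu$ be the unitary shift by one step in the direction $\mu$, with the exact parallel transport of $A$. Set
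\[
P_\mu=\frac{2-T_\mu-T_\mu^{-1}}{\varepsilon_\mu^2}.
\]
The operator $P_1$ acts within each row $x_2={\rm const}$, and on that row $T_1^n=e^{iL_1a_1(x_2)}$. The shift $T_1$ commutes with $P_1$ and permutes the sites of the row cyclically, up to phases. The diagonal elements of $e^{-tP_1}$ are therefore constant along the row, and equal to
\begin{equation}
d_1(x_2)=\frac1n\sum_{l\ {\rm mod}\ n}\exp\Big\{-\frac{t}{\varepsilon_1^2}\Big[2-2\cos\Big(\varepsilon_1\Big(\frac{2\pi l}{L_1}+a_1(x_2)\Big)\Big)\Big]\Big\}.
\end{equation}
In the same way, $e^{-tP_2}$ has diagonal elements $d_2(x_1)$.

Put $X=e^{-tP_1}$ and $Y=-t(P_2+\lambda)$. For any real function $\chi(x_1)$, the unitary $W=e^{i\chi}$ commutes with $Y$. Hence
\[
\Tr\exp(Y+\ln X)=\Tr\exp\big(Y+\ln(WXW^\dagger)\big).
\]
Average over independent, uniformly distributed phases $\chi(x_1)$. This removes all elements of $X$ with $x_1\ne x_1'$. Since $X$ is already diagonal in $x_2$, the average of $WXW^\dagger$ is the diagonal matrix $d_1$. Lieb's theorem, followed by the Golden--Thompson inequality, gives
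\begin{equation}
\Tr e^{-t(P_1+P_2+\lambda)}\le\Tr e^{-tP_2+(\ln d_1-t\lambda)}\le\sum_xd_1(x_2)\,d_2(x_1)\,e^{-t\lambda(x)} .
\label{grid}
\end{equation}

\subsection{Continuum limit}

Since $2-2\cos s\ge4s^2/\pi^2$ for $|s|\le\pi$, the sums defining $d_\mu$ have a Gaussian majorant independent of $n$. So $d_1d_2/(\varepsilon_1\varepsilon_2)\to h(t,a(x))$ uniformly in $x$. The right-hand side of Eq.~\eqref{grid} converges to that of Eq.~\eqref{key}.

For the left-hand side, let $\omega_1\le\dots\le\omega_s$ be the lowest $s$ eigenvalues of the continuum operator, with orthonormal eigenfunctions $\psi_l$. These are smooth, so $(T_\mu-1)\psi_l/\varepsilon_\mu\to(\partial_\mu+iA_\mu)\psi_l$ uniformly. Restrict the $\psi_l$ to the grid, with inner product $\varepsilon_1\varepsilon_2\sum_x$. Their Gram matrix tends to the identity, and the matrix of $P_1+P_2+\lambda$ tends to ${\rm diag}(\omega_l)$.

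By the min--max principle, the grid eigenvalues satisfy $\limsup_n\omega_l^{(n)}\le\omega_l$ for $l\le s$. Therefore
\[
\sum_{l\le s}e^{-t\omega_l}\le\liminf_{n\to\infty}\Tr e^{-t(P_1+P_2+\lambda)} .
\]
Letting $s\to\infty$ proves Eq.~\eqref{key}.

\section{Estimates on rectangular Wilson loops}\label{app:B}

\subsection{Proof of Eq.~\eqref{degree}}

We use the usual lattice topological charge on a sequence of grids. The estimate is similar in spirit to the degree bound of Ref.~\cite{BBN}.

Fix an origin $x$ and consider the nested $2^\ell\times2^\ell$ grids through it. For a plaquette $P$, let $\vartheta_P\in(-\pi,\pi]$ be its flux modulo $2\pi$. Define
\[
Q_\ell=\frac1{2\pi}\sum_P\vartheta_P,\qquad E_\ell(x)=\sum_P|1-e^{i\vartheta_P}|^2 ,
\]
where the sums run over the plaquettes of level $\ell$. Each $Q_\ell$ is an integer, and $Q_\ell=Q$ for large $\ell$ because $B$ is bounded. Using $\vartheta^2\le\frac{\pi^2}4|1-e^{i\vartheta}|^2$ and the Cauchy--Schwarz inequality,
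\begin{equation}
|Q_m|\le Q_m^2\le\frac{4^m}{16}\,E_m(x).
\end{equation}

Each plaquette $P$ of level $\ell$ splits into four plaquettes $P'$. Let $s=\sum_{P'}\vartheta_{P'}$. The contribution of $P$ to $Q_{\ell+1}-Q_\ell$ is the integer $\nu=(s-\vartheta_P)/2\pi$, which vanishes if $|s|<\pi$. Otherwise
\[
|\nu|\le\frac{|s|}{\pi}\le\frac{s^2}{\pi^2}\le\frac4{\pi^2}\sum_{P'}\vartheta_{P'}^2\le\sum_{P'}|1-e^{i\vartheta_{P'}}|^2 .
\]
So $|Q_{\ell+1}-Q_\ell|\le E_{\ell+1}(x)$. Summing over $\ell\ge m$ and averaging over $x$ gives Eq.~\eqref{degree}.

\subsection{Proof of Eq.~\eqref{remainder}}

\paragraph{Contractible loops.}
By the Feynman--Kac--It\^o formula \cite{SimonFI}, $\Tr e^{-tH_j}$ is a sum over $w\in\Gamma$ of integrals over Brownian bridges $\gamma$ from $x$ to $x+w$. Each bridge carries the weight $(4\pi t)^{-1}e^{-|w|^2/4t}$, a phase, and the factor $e^{-\int_0^t\lambda_A(\gamma_s)ds}$. The terms with $w\ne0$ contribute at most $e^{Mt}R(t)$ in absolute value.

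For $w=0$ the twist drops out. By reversal of the path, the phase may be replaced by $\cos\oint_\gamma A$. Define
\begin{equation}
C(t)=\frac1{4\pi t}\int d^2x\;\mathbb E\Big[1-\cos\oint_\gamma A\Big]\ge0 .
\end{equation}
Jensen's inequality in $s$ and translation invariance give $\int d^2x\,\mathbb E\,e^{-\int\lambda_A}\le\int d^2x\,e^{-t\lambda_A}$. The $w=0$ term is therefore at most
\[
\frac1{4\pi t}\int d^2x\,e^{-t\lambda_A}-e^{-Mt}C(t).
\]
By Eq.~\eqref{h}, the first term of $D_j$ is at least $(4\pi t)^{-1}\int d^2x\,e^{-t\lambda_A}-e^{Mt}R(t)$. Thus
\begin{equation}
D_j(t)\ge e^{-Mt}C(t)-2e^{Mt}R(t).
\label{DC}
\end{equation}

\paragraph{From Brownian loops to rectangles.}
For nonnegative self-adjoint $X,Y$ with essentially self-adjoint sum, the Hilbert--Schmidt form of the Golden--Thompson inequality \cite[Ch.~8]{SimonTI} reads
\[
\Tr e^{-X-Y}\le\Tr\big(e^{-X/2}e^{-Y/2}\big)^2 .
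\]
Apply it to $X=-t(\partial_1+iA_1)^2$ and $Y=-t(\partial_2+iA_2)^2$ on the $n\times n$ covering torus. Divide by $n^2$ and let $n\to\infty$, so that the winding paths drop out of both sides.

The left-hand side tends to $V/4\pi t-C(t)$. On the right, the paths consist of four straight steps $y_1,y_2,-y_1,-y_2$, each with weight $(2\pi t)^{-1/2}e^{-y_\mu^2/2t}$. The limit is
\[
\frac1{(2\pi t)^2}\int d^2x\int_{\mathbb R^2}d^2y\;e^{-|y|^2/t}\cos\Phi(x;y).
\]
This expression equals $V/4\pi t$ when $\Phi=0$. Therefore
\begin{equation}
C(t)\ge\frac1{8\pi^2t^2}\int_{\mathbb R^2}d^2y\;e^{-|y|^2/t}\,\varphi(y)^2 .
\label{Crect}
\end{equation}

\paragraph{Summing over scales.}
Flux is additive, $|1-e^{i(s+s')}|\le|1-e^{is}|+|1-e^{is'}|$, and the $L^2$ norm is translation invariant. So $\varphi$ is even in each argument, and for $0\le z_\mu\le y_\mu$
\begin{equation}
\varphi(y)\le\varphi(z_1,z_2)+\varphi(y_1-z_1,z_2)+\varphi(z_1,y_2-z_2)+\varphi(y_1-z_1,y_2-z_2).
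\label{triangle}
\end{equation}
Squaring and averaging over $z$ shows that $\varphi(y)^2$ is at most $16$ times the mean of $\varphi^2$ over the box $|z_\mu|\le y_\mu$.

Restrict the integral in Eq.~\eqref{Crect} to this box, with corner $y^{(\ell)}$. For $t\ge t_\ell$ the Gaussian factor is at least $1/e$, and we obtain
\begin{equation}
C(t)\ge\frac{(4^{-\ell}V)^2}{32\pi^2e\,t^2}\,E_\ell,
\qquad\text{hence}\qquad
\int_{t_\ell}^{4t_\ell}\frac{dt}{t}\,C(t)\ge e\,c\,E_\ell .
\end{equation}
The intervals $[t_\ell,4t_\ell]$ with $\ell\ge m$ tile $(0,4t_m]$, and $e^{Mt}\le e$ on this range. Integrating Eq.~\eqref{DC} over it, and using $D_j\ge0$ for larger $t$, gives Eq.~\eqref{remainder}.

\begin{thebibliography}{99}
\bibitem{DDL} A.~D'Adda, M.~L\"uscher and P.~Di Vecchia, Nucl.\ Phys.\ B {\bf 146} (1978) 63.
\bibitem{Witten} E.~Witten, Nucl.\ Phys.\ B {\bf 149} (1979) 285.
\bibitem{DU} G.~V.~Dunne and M.~\"Unsal, JHEP {\bf 1211} (2012) 170, arXiv:1210.2423.
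\bibitem{Sul} T.~Sulejmanpasic, Phys.\ Rev.\ Lett.\ {\bf 118} (2017) 011601.
\bibitem{MSY} S.~Monin, M.~Shifman and A.~Yung, Phys.\ Rev.\ D {\bf 92} (2015) 025011, arXiv:1505.07797.
\bibitem{NY1} M.~Nitta and R.~Yoshii, JHEP {\bf 1712} (2017) 145, arXiv:1707.03207.
\bibitem{NY2} M.~Nitta and R.~Yoshii, ``Self-consistent analytic solutions in twisted $\CP$ model in the large-$N$ limit,'' arXiv:1801.09861.
\bibitem{GPV} A.~Gorsky, A.~Pikalov and A.~Vainshtein, arXiv:1811.05449.
\bibitem{BGKO} S.~Bolognesi, S.~B.~Gudnason, K.~Konishi and K.~Ohashi, ``Large-$N$ $\CP$ sigma model on a Euclidean torus: uniqueness and stability of the vacuum,'' arXiv:1905.10555.
\bibitem{FFNTY} A.~Flachi, G.~Fucci, M.~Nitta, S.~Takada and R.~Yoshii, ``Ground state modulations in the $\CP$ model,'' arXiv:1907.00120.
\bibitem{Flachi} A.~Flachi, ``Remarks on the large-$N$ $\CP$ model,'' arXiv:1912.12376.
\bibitem{SYY} T.~Sugeno, T.~Yokokura and K.~Yonekura, ``Large $\theta$ angle in two-dimensional large $N$ $\CP$ model,'' arXiv:2503.07012.
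\bibitem{DS} M.~G.~Delgadino and S.~A.~Smith, arXiv:2601.19630.
\bibitem{OAI} OpenAI, ``Exponential decay in two-dimensional classical $O(n)$ models,'' preprint (2026).
\bibitem{DHY} J.~Ding, F.~Huang and P.~Yang, arXiv:2611.04908.
\bibitem{SimonDia} B.~Simon, Phys.\ Rev.\ Lett.\ {\bf 36} (1976) 1083.
\bibitem{BFS} D.~Brydges, J.~Fr\"ohlich and E.~Seiler, Ann.\ Phys.\ {\bf 121} (1979) 227.
\bibitem{Vass} D.~V.~Vassilevich, Phys.\ Rept.\ {\bf 388} (2003) 279.
\bibitem{GSY} A.~Gorsky, M.~Shifman and A.~Yung, arXiv:hep-th/0512153.
\bibitem{AA} M.~Aguado and M.~Asorey, ``Theta-vacuum and large $N$ limit in $\CP$ sigma models,'' arXiv:1009.2629.
\bibitem{Lieb} E.~H.~Lieb, Adv.\ Math.\ {\bf 11} (1973) 267.
\bibitem{SimonTI} B.~Simon, \emph{Trace Ideals and Their Applications}, 2nd ed., AMS (2005).
\bibitem{Lindblad} G.~Lindblad, Commun.\ Math.\ Phys.\ {\bf 39} (1974) 111.
\bibitem{FL} R.~L.~Frank and E.~H.~Lieb, Commun.\ Math.\ Phys.\ {\bf 323} (2013) 487.
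\bibitem{BBN} J.~Bourgain, H.~Brezis and H.-M.~Nguyen, C.~R.\ Acad.\ Sci.\ Paris, Ser.\ I {\bf 340} (2005) 787.
\bibitem{SimonFI} B.~Simon, \emph{Functional Integration and Quantum Physics}, Academic Press (1979).
\end{thebibliography}

\end{document}
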